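\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\SH}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cusim}{\mathrm{Cu}^\sim}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand{\epsilon}{\varepsilon}
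\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ext}{Ext}

\title{Recognizing inductive limits of 1-dimensional NCCW complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a separable type I C*-algebra is an inductive limit of 1-dimensional noncommutative CW complexes if and only if it has stable rank one. More generally, an extension of such inductive limits, or a field of them over a finite dimensional space, is again such an inductive limit as soon as it has stable rank one. As a result, the augmented Cuntz semigroup classifies large classes of non-simple C*-algebras defined without reference to inductive limits. Among the separable C*-algebras of stable rank one with trivial $K_1$-group, these include all those of type I, and all those with finitely many ideals whose simple subquotients have finite nuclear dimension, satisfy the UCT, and have torsion free $K_0$-group.
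\end{abstract}

\maketitle

\section{Introduction}

The classification of simple nuclear C*-algebras began with inductive limits of concrete building blocks, and only later reached classes defined by abstract hypotheses. The classification of non-simple C*-algebras by the Cuntz semigroup has largely remained at the first of these stages. Its main result is Robert's theorem \cite{Robert}: the augmented Cuntz semigroup $\Cusim$ classifies the inductive limits of 1-dimensional noncommutative CW (NCCW) complexes with trivial $K_1$-group, together with their homomorphisms into arbitrary C*-algebras of stable rank one. This theorem requires neither real rank zero nor $\mathcal Z$-stability. Robert and Santiago \cite{RS} later extended $\Cusim$ to a well behaved functor on all C*-algebras.

To apply Robert's theorem, however, one must first produce an inductive limit decomposition. Decompositions into 1-dimensional NCCW complexes are known for subhomogeneous algebras of topological dimension at most one \cite{ENST}, for tensor products of locally subhomogeneous algebras with the Jacelon--Razak algebra $\mathcal W$ \cite{Santiago, ENST}, and, through the classification theorem, for many simple algebras. Here we show that, in considerable generality, stable rank one forces such a decomposition to exist once it exists for the simple subquotients.

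Write $\CC$ for the class of sequential inductive limits of 1-dimensional NCCW complexes. For a separable C*-algebra $A$ of stable rank one we prove that
\begin{enumerate}
\item if $I$ is an ideal of $A$ and both $I$ and $A/I$ are in $\CC$, then $A$ is in $\CC$ (Theorem \ref{extensions}),
\item if $A$ is a $C_0(X)$-algebra with $X$ finite dimensional and with fibres in $\CC$, then $A$ is in $\CC$ (Theorem \ref{fields}),
\item if $A$ is of type I, then $A$ is in $\CC$ (Theorem \ref{typeI}),
\item if $\Prim(A)$ is assembled from finite dimensional Hausdorff pieces (e.g., if it is finite), then $A$ is in $\CC$ exactly when its simple subquotients have finite nuclear dimension, satisfy the UCT, and have torsion free $K_0$-group (Theorem \ref{recognition}).
\end{enumerate}
Every algebra in $\CC$ has stable rank one, so this hypothesis is also necessary. We then deduce that $\Cusim$ classifies all these algebras, and the homomorphisms from them into C*-algebras of stable rank one, provided that $K_1(A)=0$ (Theorem \ref{classification}). No condition is imposed on the $K_1$-groups of the ideals. For instance, a unital separable type I C*-algebra whose quotients all have trivial $K_1$-group is determined, within this class, by its Cuntz semigroup and the class of its unit.

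The model for (1) is Brown's theorem that extensions of AF algebras are AF \cite{BrownAF}. Lin and R\o rdam \cite{LR} proved that an extension of real rank zero A$\T$ algebras is again one if and only if both boundary maps in K-theory vanish. Dadarlat and Loring \cite{DL} showed that this fails once dimension drop algebras are allowed as building blocks; see \cite{LZ} for recent work on extensions of real rank zero. By (1), the failure disappears when all 1-dimensional NCCW complexes are allowed, and then neither real rank zero nor the exponential map plays a role. As for abstract classification, the problem of classifying $\mathcal Z$-stable algebras with a single nontrivial ideal is posed in \cite[Problem LXVII]{STW}. The recent preprint \cite{OpenAI} classifies the algebras $A\otimes\mathcal W\otimes\K$, for $A$ separable and nuclear, by their trace cones. It allows any ideal structure, but all the K-theory of these algebras vanishes. Our results restrict the primitive spectrum, while allowing nontrivial K-theory and elementary subquotients.

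The proofs of (1) and (2) follow one plan. We approximate $A$ by the image of a 2-dimensional complex, and then use stable rank one to push the homomorphism off the 2-cells. The second step adapts the method by which Friis and R\o rdam \cite{FR} cut holes in the spectrum of a normal element, as developed for NCCW complexes by Eilers, Loring, and Pedersen \cite{ELP, ELP2}. No classification theorem is used in (1)--(3).

In Section \ref{prelims} we collect the facts that we need on stable rank one and NCCW complexes, and describe $\CC$ by local approximation. Section \ref{cells} contains the removal of 2-cells. In Section \ref{permanence} we apply it to extensions and to $C_0(X)$-algebras. Statements (3) and (4) are proven in Section \ref{subquotients}, and the classification theorem in Section \ref{Cusim}.

\section{Preliminaries}\label{prelims}

Ideals are closed and two-sided, and homomorphisms are $*$-homomorphisms. We write $\tilde A$ for the forced unitization of $A$. An exact sequence $0\to I\to E\to Q\to 0$ is called an extension of $Q$ by $I$. We say that $A$ is \emph{locally approximated} by a class of C*-algebras if every finite subset of $A$ lies arbitrarily close to a C*-subalgebra of $A$ from that class.

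\subsection{Stable rank one}
We use the following standard facts (see \cite{Rieffel, Nistor, BP} and \cite[Proposition 4]{LR}).
\begin{description}
\item[R1] Stable rank one passes to quotients, hereditary subalgebras, matrix algebras, and inductive limits. If $E$ is unital of stable rank one, then so is $E_\infty=\ell^\infty(E)/c_0(E)$.
\item[R2] An extension of $Q$ by $I$ has stable rank one if and only if $I$ and $Q$ have stable rank one and the index map $K_1(Q)\to K_0(I)$ is zero.
\item[R3] If $E$ is unital of stable rank one, then every unitary in a quotient of $E$ lifts to a unitary in $E$.
\item[R4] If $H$ is a hereditary subalgebra of a C*-algebra $D$ of stable rank one, then $K_0(H)\to K_0(D)$ is injective.
\end{description}
Fact R4 follows from R2, since $H$ and the ideal that it generates have the same K-theory.

\subsection{NCCW complexes}
A 1-dimensional NCCW complex, or \emph{1-NCCW complex} for short, is a C*-algebra of the form
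\begin{equation}\label{nccw}
C=\{(f,b)\in C([0,1],F_2)\oplus F_1: f(0)=\phi_0(b),\ f(1)=\phi_1(b)\},
\end{equation}
where $F_1$ and $F_2$ are finite dimensional, possibly zero, and $\phi_0,\phi_1\colon F_1\to F_2$ are homomorphisms. As in \cite{Robert}, these need not be unital; they are unital exactly when $C$ is. The algebra $\tilde C$ is again a 1-NCCW complex. Since $C$ is an extension of $F_1$ by $C_0((0,1),F_2)$, it has stable rank one, and $K_0(C)$ and $K_1(C)$ are the kernel and cokernel of $K_0(\phi_0)-K_0(\phi_1)$.

Every 1-NCCW complex $C$ is semiprojective \cite{ELP}. We use this in the following forms.
\begin{description}
\item[S1] If $J$ is the closure of the union of an increasing sequence of ideals $J_n\subseteq B$, then each homomorphism $C\to B/J$ lifts to some $B/J_n$. In particular, each homomorphism $C\to\prod B_n/\bigoplus B_n$ lifts to $\prod B_n$. Hence, if $D_n\subseteq A$ are C*-subalgebras with $\dist(a,D_n)\to 0$ for all $a\in A$, then each homomorphism $C\to A$ is a pointwise limit of homomorphisms $C\to D_n$. When all the data are unital, so are the lifts for large $n$.
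\item[S2] (\cite[Theorem 3.1]{BlackadarLifting}) Given a finite set $\F\subseteq C$ and $\epsilon>0$, there exist a finite set $\F'\subseteq C$ and $\delta>0$ with the following property. Let $\pi\colon B\to B/J$ be a quotient map, and let $\phi\colon C\to B$ and $\psi\colon C\to B/J$ be homomorphisms with $\|\pi\phi(c)-\psi(c)\|<\delta$ for $c\in\F'$. Then $\psi$ lifts to a homomorphism $\phi'\colon C\to B$ with $\|\phi'(c)-\phi(c)\|<\epsilon$ for $c\in\F$.
\item[S3] (\cite[Section 3]{Thiel}; cf.\ \cite[Lemma 15.2.2]{Loring}) Let $\mathcal D$ be a class of separable semiprojective C*-algebras. A separable C*-algebra that is locally approximated by sequential inductive limits of algebras in $\mathcal D$ is itself such an inductive limit.
\end{description}

\subsection{The class $\CC$}
For a separable subhomogeneous C*-algebra $D$, let $\Prim_k(D)$ be the space of kernels of its $k$-dimensional irreducible representations. It is a separable metrizable space, locally closed in $\Prim(D)$. Let $\SH$ be the class of separable subhomogeneous $D$ such that $\dim\Prim_k(D)\leq 1$ for all $k$. It contains the 1-NCCW complexes.

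\begin{lemma}\label{classS}
The class $\SH$ is closed under quotients, matrix algebras, hereditary subalgebras, and extensions.
\end{lemma}
\begin{proof}
The first two cases are clear. By the countable sum theorem of dimension theory, a separable metrizable space has dimension at most one if it is a finite union of locally closed subsets of dimension at most one. If $H\subseteq D$ is hereditary, then $\Prim(H)$ is an open subspace of $\Prim(D)$, and we apply this to the subsets $\Prim_k(H)\cap\Prim_j(D)$ of $\Prim_k(H)$. If $E$ is an extension of $Q$ by $I$, we apply it to $\Prim_k(E)=\Prim_k(I)\cup\Prim_k(Q)$.
\end{proof}

\begin{proposition}\label{local}
For a separable C*-algebra $A$ the following are equivalent:
\begin{enumerate}[(i)]
\item $A\in\CC$,
\item $A$ is locally approximated by algebras in $\SH$,
\item $A$ is locally approximated by 1-NCCW complexes.
\end{enumerate}
If $A$ is unital, the complexes in (iii) may be chosen to contain its unit.
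\end{proposition}
\begin{proof}
Quotients of 1-NCCW complexes are in $\SH$, so (i) implies (ii). By S3, (iii) implies (i). Let $D\in\SH$. By \cite[Theorem B and Section 2.1]{ENST}, every unital algebra in $\SH$, and in particular $\tilde D$, is locally approximated by 1-NCCW complexes $C$. Then $D$ is locally approximated by the algebras $C\cap D$. Each of them is either $C$ or the kernel of a character of $C$. After subdividing $[0,1]$, such a character comes from a one dimensional summand of $F_1$, and deleting this summand exhibits the kernel as a 1-NCCW complex. So (ii) implies (iii). For the last assertion, replace $C\subseteq A$ by $C+\C 1$.
\end{proof}

Thus $\SH\subseteq\CC$, and a separable C*-algebra that is locally approximated by $\CC$ belongs to $\CC$.

\begin{proposition}\label{hereditary}
The class $\CC$ is closed under quotients, finite direct sums, unitization, sequential inductive limits, hereditary subalgebras, and stable isomorphism.
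\end{proposition}
\begin{proof}
The first four cases, and closure under tensoring with $\K$, follow from Proposition \ref{local}. It remains to treat a hereditary subalgebra $B$ of an algebra $A\in\CC$.

Let $\G\subseteq B$ be finite and $\epsilon>0$. By functional calculus on an approximate unit of $B$, we find positive contractions $e,f\in B$ and $\delta\in(0,1)$ such that $fe=e$ and such that $c=(e-\delta)_+$ satisfies $\|cxc-x\|<\epsilon$ for $x\in\G$. Choose subalgebras $D_n\subseteq A$ in $\SH$ with $\dist(a,D_n)\to0$ for all $a\in A$, and positive contractions $e_n\in D_n$ converging to $e$. Set $c_n=(e_n-\delta)_+$ and $y_n=fc_n$.

Let $g\in C_0(0,1]$ be positive and equal to $1$ on $[\delta,1]$. Then $g(e_n)c_n=c_n$ and $g(e_n)(1-f^2)g(e_n)\to 0$. Hence $\frac12c_n^2\leq y_n^*y_n\leq c_n^2$ for large $n$. If $y_n=v_n|y_n|$ is the polar decomposition in $A^{**}$, then conjugation by $v_n$ embeds $\ov{c_nAc_n}$ in $\ov{fAf}\subseteq B$. So $v_n\ov{c_nD_nc_n}v_n^*$ is a subalgebra of $B$ in $\SH$. Since $c_n$, $y_n$, and $|y_n|$ all converge to $c$, so does $v_nc_n$. Therefore, if $x_n\in D_n$ converges to $x\in\G$, then $v_nc_nx_nc_nv_n^*\to cxc$. This shows that $B$ is locally approximated by $\SH$.
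\end{proof}

\section{The removal of 2-cells}\label{cells}

Let $\D$ be the closed unit disc, $\D^\circ$ its interior, and $z$ the identity function on it. By a \emph{2-cell} of a C*-algebra $P$ we mean an ideal $L$ with an identification $L=C_0(\D^\circ,M_n)$ under which every $g\in P$ multiplies $L$ by a function $r_L(g)\in C(\D,M_n)$. The map $r_L$ is then a homomorphism extending the identity on $L$. We set
\[
\osc_L(g)=\max_{w,w'\in\D}\|r_L(g)(w)-r_L(g)(w')\|.
\]

\begin{theorem}\label{removal}
Let $L_1,\ldots,L_m$ be mutually orthogonal 2-cells of $P$. Let $\Theta\colon P\to D$ be a homomorphism into a C*-algebra of stable rank one such that $K_0(\Theta|_{L_k})=0$ for all $k$. Then there exists a homomorphism $\Theta'\colon P\to D$ that vanishes on every $L_k$ and satisfies
\[
\|\Theta'(g)-\Theta(g)\|\leq 2\max_k\osc_{L_k}(g)\quad\hbox{for all }g\in P.
\]
\end{theorem}
\begin{proof}
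Let us first work with one cell $L=C_0(\D^\circ,M_n)$, and write $r=r_L$. Let $H_L$ be the hereditary subalgebra of $D$ generated by $\Theta(L)$. The homomorphism $\Theta\colon L\to H_L$ is nondegenerate, so it extends to a unital homomorphism $\theta\colon C(\D,M_n)\to M(H_L)$. We have
\begin{equation}\label{acts}
\Theta(g)y=\theta(r(g))y,\qquad y\Theta(g)=y\theta(r(g))\qquad(g\in P,\ y\in H_L),
\end{equation}
since this holds for $y\in\Theta(L)D\Theta(L)$. The images of the constant matrix units give an identification $H_L=M_n(H)$, where $H=\theta(e_{11})H_L\theta(e_{11})$ is hereditary in $D$. Under it, $\theta=\theta_0\otimes\mathrm{id}$ for a unital homomorphism $\theta_0\colon C(\D)\to M(H)$ that maps $C_0(\D^\circ)$ into $H$. By our hypothesis and R4, the induced map $K_0(C_0(\D^\circ))\to K_0(H)$ is zero.

Consider the unital C*-algebra
\[
T=\{(\theta_0(f)+y,\,f|_{\T}):f\in C(\D),\ y\in H\}\subseteq M(H)\oplus C(\T).
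\]
It is an extension of $C(\T)$ by $H$. The map $f\mapsto(\theta_0(f),f|_\T)$ is a morphism to it from the extension $0\to C_0(\D^\circ)\to C(\D)\to C(\T)\to0$. By naturality, the index map of $T$ is zero. So $T$ has stable rank one by R1 and R2, and $z|_\T$ lifts to a unitary of $T$ by R3. That is, there is a unitary $u\in M(H)$ such that $u-\theta_0(z)\in H$.

Define $\theta_0'\colon C(\D)\to M(H)$ by $\theta_0'(f)=f|_\T(u)$, and set $\theta'=\theta_0'\otimes\mathrm{id}$. The unital homomorphisms $\theta_0$ and $\theta_0'$ agree modulo $H$ on $z$, and hence everywhere. Therefore
\[
d_L(g):=\theta'(r(g))-\theta(r(g))
\]
defines a selfadjoint linear map $d_L\colon P\to H_L$. By \eqref{acts},
\begin{equation}\label{cocycle}
\Theta(g)d_L(g')+d_L(g)\Theta(g')+d_L(g)d_L(g')=\theta'(r(gg'))-\theta(r(gg'))=d_L(gg').
\end{equation}
If $g\in L$, then $r(g)$ vanishes on $\T$, and so $d_L(g)=-\Theta(g)$. If $g$ is orthogonal to $L$, then $d_L(g)=0$. Also, $\|d_L(g)\|\leq2\osc_L(g)$, because $\theta$ and $\theta'$ agree on constant functions.

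Now set $\Theta'=\Theta+\sum_kd_{L_k}$. The algebras $H_{L_k}$ are mutually orthogonal. Hence $\Theta'$ is multiplicative by \eqref{cocycle}, and $\|\Theta'(g)-\Theta(g)\|=\max_k\|d_{L_k}(g)\|$. By the previous paragraph, $\Theta'$ has the required properties.
\end{proof}

The cells that we shall remove come from a grid. Let $Q$ be a nonzero unital 1-NCCW complex, presented as in \eqref{nccw}, and let $J=[a,b]$. Then $C_0((a,b)\times(0,1),F_2)$ is an ideal of $C(J,Q)$. Divide $J\times[0,1]$ into $N\times N$ equal rectangles, and let $a=t_0<\dots<t_N=b$ be the division points of $J$. We denote by $L_N(J,Q)$ the ideal of functions in $C_0((a,b)\times(0,1),F_2)$ that vanish on the sides of all the rectangles.

\begin{lemma}\label{grid}
Let $P$ be either $C(J,Q)$ or $\{g\in C(J,Q):g(b)\in\C1\}$, and let $L_N=L_N(J,Q)$.
\begin{enumerate}[(i)]
\item $L_N$ is a finite direct sum of 2-cells of $P$. For each $g\in P$, the largest oscillation of $g$ on these cells tends to $0$ as $N\to\infty$.
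\item The inclusion of $L_N$ in $P$ induces the zero map on $K_0$.
\item $P/L_N$ is a 1-NCCW complex. If $t\in P$ is the identity function on $J$, and $\eta\in J$ is not a division point, then the quotient of $P/L_N$ by the ideal generated by $t-\eta$ is finite dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There is one cell for each rectangle and each simple summand of $F_2$. An element of $P$ acts on them through a continuous function $J\times[0,1]\to F_2$, which is uniformly continuous.

(ii) Evaluation at $b$ is a homotopy equivalence from $P$ to $Q$ or to $\C$, and it vanishes on $L_N$.

(iii) Let $Q_0=F_1\oplus F_2^{N-1}$. Let $\sigma\colon Q\to Q_0$ be the surjection that records the $F_1$-coordinate and the values at $\frac1N,\ldots,\frac{N-1}N$. The map $g\mapsto(\sigma\circ g,g(t_0),\ldots,g(t_N))$ identifies $C(J,Q)/L_N$ with
\[
\{(g_0,q_0,\ldots,q_N)\in C(J,Q_0)\oplus Q^{N+1}:\sigma(q_j)=g_0(t_j)\hbox{ for all }j\}.
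\]
This is a 1-NCCW complex: it is obtained by attaching to $Q_0^{N+1}$ a total of $N$ intervals with fibre $Q_0$ and $N(N+1)$ intervals with fibre $F_2$. For the second choice of $P$, omit $q_N$ and require $g_0(b)$ to be scalar. In both cases the quotient by $t-\eta$ is $Q_0$.
\end{proof}

\section{Permanence properties of the class $\CC$}\label{permanence}

\subsection{Extensions}
We begin with finite dimensional quotients. Their projections need not lift, so we work instead with a lift that is as far as possible from a projection.

\begin{lemma}\label{finitequotient}
Let $I$ be an ideal of $E$ such that $I\in\CC$ and $E/I$ is finite dimensional. Then $E\in\CC$.
\end{lemma}
\begin{proof}
By induction on the number of simple summands, we may assume that $E/I=M_n$. The preimage of $\C e_{11}$ is a full hereditary subalgebra of $E$, so it is stably isomorphic to $E$ by Brown's theorem \cite{BrownStable}. By Proposition \ref{hereditary}, we may thus assume that $E/I=\C$.

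Let $a\in E$ be a positive contraction lifting $1$, and let $s\in I$ be a strictly positive contraction. Set
\[
y=(1-s)^{1/2}a(1-s)^{1/2}+\frac s2.
\]
Then $E=I+\C y$, $y-y^2\in I$, and $\frac s2\leq y\leq1-\frac s2$. In any nondegenerate representation of $I$, extended to $\tilde E$, both $y$ and $1-y$ are injective. So $y-y^2$ is strictly positive in $I$.

Let $\G\subseteq I$ be finite and $\epsilon>0$. By the previous paragraph, there is a positive $g\in C_c(0,1)$ such that $\|g(y)xg(y)-x\|<\epsilon$ for $x\in\G$. Choose a positive $g_1\in C_c(0,1)$ with $g_1g=g$, and define $k\in C_c(0,1)$ by
\[
k(t)=t-t(1-g_1(t))^2.
\]
Choose subalgebras $D_n\subseteq I$ in $\SH$ such that $\dist(x,D_n)\to0$ for all $x\in I$. By S1, there are homomorphisms $\theta_n\colon C_0(0,1)\to D_n$ such that $\theta_n(f)\to f(y)$ for all $f$. Set
\[
y_n=(1-\theta_n(g_1))\,y\,(1-\theta_n(g_1))+\theta_n(k),\qquad H_n=\ov{\theta_n(g)D_n\theta_n(g)}.
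\]
The elements $y_n\in E$ are selfadjoint and converge to $y$. Moreover, $y_n\theta_n(g)=\theta_n(g)\theta_n(k)$, so that $y_nH_n\subseteq H_n$. Hence $H_n+C^*(y_n)$ is a C*-algebra, and it is an extension of a quotient of $C^*(y_n)$ by $H_n$. It belongs to $\SH$ by Lemma \ref{classS}. If $x_n\in D_n$ converges to $x\in\G$, then $\theta_n(g)x_n\theta_n(g)\to g(y)xg(y)$. So, for large $n$, the set $\G\cup\{y\}$ lies within $\epsilon$ of $H_n+C^*(y_n)$. By Proposition \ref{local}, $E\in\CC$.
\end{proof}

\begin{theorem}\label{extensions}
Let $0\to I\to E\stackrel{\pi}{\to}Q\to0$ be an extension with $I,Q\in\CC$. The following are equivalent:
\begin{enumerate}[(i)]
\item $E\in\CC$,
\item $E$ has stable rank one,
\item the index map $K_1(Q)\to K_0(I)$ is zero.
\end{enumerate}
\end{theorem}
\begin{proof}
By R1 and R2, (i) implies (ii), and (ii) is equivalent to (iii). Let us assume (ii) and (iii) and prove (i).

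By Proposition \ref{hereditary}, we may replace $E$ and $Q$ by their forced unitizations. Then $E$ is locally approximated by the algebras $\pi^{-1}(Q')$, where $Q'\subseteq Q$ is a 1-NCCW complex containing the unit. These extensions again satisfy (iii), by the naturality of the index map. We may thus assume that $E$ is unital and that $Q$ is a nonzero unital 1-NCCW complex.

We start with the construction of Connes and Higson \cite{CH}. Let $(h_n)_n$ be an approximate unit of $I$, consisting of positive contractions, that is quasicentral in $E$. Its class $h\in E_\infty$ commutes with $E$ and acts as a unit on $I$. So the homomorphism $f\otimes x\mapsto f(h)x$, from $C_0[0,1)\otimes E$ to $E_\infty$, factors through $C_0[0,1)\otimes Q$. Adding a unit, we get a unital homomorphism
\[
\Theta\colon P=\{g\in C([0,1],Q):g(1)\in\C1\}\longrightarrow E_\infty.
\]
For $x\in E$, write $\hat x=(1-t)\otimes\pi(x)\in P$. Then $\Theta(t)=h$ and $\Theta(\hat x)=(1-h)x$.

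Let $\G\subseteq E$ be a finite set of contractions and let $0<\delta<\frac12$. Since $E_\infty$ has stable rank one, Theorem \ref{removal} and Lemma \ref{grid} apply. For $N$ large enough, they give a unital homomorphism from $P_N:=P/L_N([0,1],Q)$ to $E_\infty$ that differs from $\Theta$ by less than $\delta$ on $t$ and on $\hat x$, for $x\in\G$. Since $P_N$ is a 1-NCCW complex, this homomorphism lifts to $\ell^\infty(E)$ by S1. Taking a sufficiently late coordinate $n$, we obtain a unital homomorphism $\Lambda\colon P_N\to E$ such that, for $x\in\G$,
\begin{equation}\label{estimates}
\|\Lambda(t)-h_n\|<\delta,\qquad\|\Lambda(\hat x)-(1-h_n)x\|<\delta,\qquad\|h_nx-h_n^{1/2}xh_n^{1/2}\|<\delta.
\end{equation}

Choose $\eta\in(\delta,2\delta)$ that is not a multiple of $\frac1N$. Set
\[
c=(\Lambda(t)-\eta)_+,\qquad c'=(\eta-\Lambda(t))_+,\qquad H=\ov{cEc},\qquad H'=\ov{c'\Lambda(P_N)}.
\]
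Since $\|\pi(\Lambda(t))\|<\delta$, we have $c\in I$. So $H$ is hereditary in $I$, and $H\in\CC$ by Proposition \ref{hereditary}. The elements $c$ and $c'$ are central in $\Lambda(P_N)$. It follows that
\[
D=\Lambda(P_N)+H
\]
is a C*-subalgebra of $E$, and that $H$ and $H'$ are orthogonal ideals of $D$. Being an ideal of a quotient of $P_N$, the algebra $H'$ is in $\CC$. Thus $H+H'\in\CC$. This ideal contains $\Lambda(t)-\eta=c-c'$, so $D/(H+H')$ is finite dimensional by Lemma \ref{grid} (iii). By Lemma \ref{finitequotient}, $D\in\CC$.

Finally, $\|c-h_n\|<3\delta$, whence $\|c^{1/2}-h_n^{1/2}\|\leq\sqrt{3\delta}$. Writing $x=(1-h_n)x+h_nx$ and using \eqref{estimates}, we get
\[
\dist(x,D)\leq\|x-\Lambda(\hat x)-c^{1/2}xc^{1/2}\|\leq2\delta+2\sqrt{3\delta}\qquad(x\in\G).
\]
So $E$ is locally approximated by $\CC$, and therefore $E\in\CC$.
\end{proof}

\begin{remark}
The theorem is special to dimension one. Although $K_1(C(\R P^2))=0$, there is an essential extension of $C(\R P^2)$ by $\K$ that is not a quasidiagonal set of operators \cite{BrownUCT}. It is not even locally approximated by subhomogeneous algebras, since all representations of these are quasidiagonal.
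\end{remark}

\subsection{$C_0(X)$-algebras}
Let $X$ be a second countable locally compact Hausdorff space. A $C_0(X)$-algebra is a C*-algebra $A$ with a nondegenerate homomorphism from $C_0(X)$ to the centre of $M(A)$. For a closed set $Y\subseteq X$, set $A_Y=A/C_0(X\setminus Y)A$. We write $A_t$ for the fibre $A_{\{t\}}$, and $a(t)$ for the image of $a$ in it. The function $t\mapsto\|a(t)\|$ is upper semicontinuous, with supremum $\|a\|$. For closed sets $Y$ and $Z$, the algebra $A_{Y\cup Z}$ is the pullback of $A_Y$ and $A_Z$ over $A_{Y\cap Z}$ (see \cite[Section 2]{Dadarlat}).

In the next proof, the patching of semiprojective subalgebras of the fibres follows Dadarlat and Elliott \cite{DE, Dadarlat}, and the reduction to an interval is as in \cite{DW}.

\begin{theorem}\label{fields}
Let $A$ be a separable $C_0(X)$-algebra, where $X$ has finite covering dimension. Then $A\in\CC$ if and only if $A$ has stable rank one and $A_t\in\CC$ for all $t\in X$.
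\end{theorem}
\begin{proof}
The conditions are necessary by R1 and Proposition \ref{hereditary}. Let us prove that they are sufficient.

The one-point compactification of $X$ embeds in a cube $[0,1]^d$. So $A$ is a $C([0,1]^d)$-algebra whose fibres are the given ones or zero. Through the first coordinate, $A$ is a $C([0,1])$-algebra. Its fibres as such are $C([0,1]^{d-1})$-algebras with fibres in $\CC$, and they have stable rank one, being quotients of $A$. By induction on $d$, we may assume that $X=[0,1]$. The action of $C([0,1])$ on $A$ defines a split extension of $C([0,1])$ by $A$. This is a unital $C([0,1])$-algebra with fibres $\widetilde{A_t}$, and it has stable rank one by R2. By Proposition \ref{hereditary}, we may therefore assume that $A$ is unital and has nonzero fibres.

Let $\G\subseteq A$ be finite and let $0<\epsilon<1$. In each fibre $A_t$, the image of $\G$ lies within $\epsilon$ of a 1-NCCW complex containing the unit. By S1, the inclusion of this complex lifts to $A_V$ for a closed neighbourhood $V$ of $t$. The approximation persists near $t$, by upper semicontinuity. By compactness, we find points $0=t_0<\dots<t_m=1$, with $m\geq2$, unital 1-NCCW complexes $C_1,\ldots,C_m$, unital homomorphisms $\lambda_i\colon C_i\to A_{[t_{i-1},t_i]}$, and for each $x\in\G$ elements $x_i\in C_i$, such that
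\[
\|\lambda_i(x_i)(t)-x(t)\|<\epsilon\qquad(t_{i-1}\leq t\leq t_i).
\]
Apply S2 to $\F_i=\{1\}\cup\{x_i:x\in\G\}$ and $\epsilon$. We get finite sets $\F_i'\supseteq\F_i$ and a number $0<\delta<\epsilon$, which we take to be the same for all $i$.

Let $0<i<m$. Since $A_{t_i}\in\CC$, by S1 there exist a 1-NCCW complex $D_i\subseteq A_{t_i}$ containing the unit and unital homomorphisms $\alpha_i\colon C_i\to D_i$ and $\beta_i\colon C_{i+1}\to D_i$ such that
\[
\|\alpha_i(c)-\lambda_i(c)(t_i)\|<\delta\quad(c\in\F_i'),\qquad
\|\beta_i(c)-\lambda_{i+1}(c)(t_i)\|<\delta\quad(c\in\F_{i+1}').
\]
For small $\rho>0$, the intervals $W_i=[t_i-\rho,t_i+\rho]$ are disjoint and contained in $(0,1)$, and the inclusion of $D_i$ lifts to a unital homomorphism $\mu_i\colon D_i\to A_{W_i}$. Decreasing $\rho$, we can arrange that
\begin{enumerate}[(a)]
\item at $t_i-\rho$, the maps $\mu_i\alpha_i$ and $\lambda_i$ differ by less than $\delta$ on $\F_i'$,
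\item at $t_i+\rho$, the maps $\mu_i\beta_i$ and $\lambda_{i+1}$ differ by less than $\delta$ on $\F_{i+1}'$,
\item at every point of $W_i$, both $\mu_i\alpha_i(x_i)$ and $\mu_i\beta_i(x_{i+1})$ are within $2\epsilon$ of $x$, for $x\in\G$.
\end{enumerate}
Let $V_i$ be the closure of $[t_{i-1},t_i]\setminus\bigcup_jW_j$. Apply S2 to the quotient of $A_{V_i}$ given by the one or two points where $V_i$ meets $\bigcup_jW_j$. By (a) and (b), we obtain a homomorphism $\lambda_i'\colon C_i\to A_{V_i}$ that differs from $\lambda_i$ by less than $\epsilon$ on $\F_i$, agrees with $\mu_i\alpha_i$ at $t_i-\rho$ if $i<m$, and agrees with $\mu_{i-1}\beta_{i-1}$ at $t_{i-1}+\rho$ if $i>1$.

Let $P$ be the algebra of all families of functions $f_i\in C(V_i,C_i)$ and $g_i\in C(W_i,D_i)$ such that
\[
g_i(t_i-\rho)=\alpha_i(f_i(t_i-\rho)),\qquad g_i(t_i+\rho)=\beta_i(f_{i+1}(t_i+\rho))\qquad(0<i<m).
\]
The maps $\lambda_i'$ and $\mu_i$ extend to $C([0,1])$-linear homomorphisms $C(V_i,C_i)\to A_{V_i}$ and $C(W_i,D_i)\to A_{W_i}$. On $P$ these agree at the common endpoints, so they define a homomorphism $\Theta\colon P\to A$. For $x\in\G$, let $\hat x\in P$ be constantly $x_i$ on $V_i$ and affine on each $W_i$. By (c) and the choice of $\lambda_i'$, we have $\|\Theta(\hat x)-x\|\leq2\epsilon$.

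Let us now remove the 2-cells. Let $(J,Q)$ be one of the pairs $(V_i,C_i)$ or $(W_i,D_i)$, and let $J^\circ$ be $J$ without its endpoints. Then $C_0(J^\circ,Q)$ is an ideal of $P$, and $L=L_N(J,Q)$ is a direct sum of 2-cells of $P$. The homomorphism $\Theta$ maps $L$ into $C_0(J^\circ)A$, which the quotient map embeds as an ideal of $A_J$. The composite map $L\to A_J$ factors through the inclusion of $L$ in $C(J,Q)$, so it is zero on $K_0$ by Lemma \ref{grid} (ii). Since $A_J$ has stable rank one, R4 shows that $K_0(L)\to K_0(C_0(J^\circ)A)$ is zero. Hence $K_0(\Theta|_L)=0$.

Let $L_N\subseteq P$ be the sum of the ideals $L_N(J,Q)$ over all the pairs $(J,Q)$. For $N$ large enough, Theorem \ref{removal} gives a homomorphism $\Theta'\colon P/L_N\to A$ such that $\|\Theta'(\hat x)-x\|<3\epsilon$ for $x\in\G$. The algebra $P/L_N$ is an extension of $\bigoplus_i(C_i\oplus C_i)$, which records the values at the endpoints of the $V_i$, by the direct sum of the algebras $C_0(J^\circ,Q)/L_N(J,Q)$. The latter are ideals of 1-NCCW complexes, by Lemma \ref{grid} (iii). So the range of $\Theta'$ is in $\SH$ by Lemma \ref{classS}. By Proposition \ref{local}, $A\in\CC$.
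\end{proof}

\section{Type I algebras and simple subquotients}\label{subquotients}

Let $A$ be separable. The closure of the union of a chain of ideals of $A$ that belong to $\CC$ is locally approximated by $\CC$, and so belongs to $\CC$. By Zorn's lemma, $A$ has an ideal that is maximal among its ideals in $\CC$. In both theorems below we show that such an ideal is all of $A$.

\subsection{Type I C*-algebras}

\begin{theorem}\label{typeI}
Let $A$ be a separable C*-algebra of type I. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is an inductive limit of 1-dimensional NCCW complexes,
\item $A$ has stable rank one,
\item $K_1(A)\to K_1(A/J)$ is surjective for every ideal $J$ of $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
By R1 and R2, (i) implies (ii) and (ii) implies (iii). Let us assume (iii). This condition passes to quotients and is invariant under stable isomorphism. It also passes to ideals, since it is equivalent to the injectivity of $K_0(J)\to K_0(A)$ for all $J$.

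Let $I$ be maximal among the ideals of $A$ in $\CC$, and suppose that $I\neq A$. Being of type I, $A/I$ has a nonzero commutative hereditary subalgebra $C_0(X)$ (\cite[Section 6.1]{Pedersen}). Let $J/I$ be the ideal that it generates. Then $C_0(X)$ is stably isomorphic to $J/I$, so it satisfies (iii).

Let $X^+$ be the one-point compactification of $X$, let $Y\subseteq X^+$ be closed, and let $f\colon Y\to\T$ be continuous. We claim that $f$ extends to $X^+$. We may assume that $\infty\in Y$ and $f(\infty)=1$. By (iii), there is a unitary $u\in M_n(C(X^+))$, for some $n$, such that $u|_Y$ is homotopic to $f\oplus1_{n-1}$. Then $f$ is homotopic to the restriction of $\det u$, and so it extends. By the description of covering dimension in terms of maps to spheres, $\dim X^+\leq1$.

Thus $C_0(X)\in\SH$, and $J/I\in\CC$ by Proposition \ref{hereditary}. Since $J$ satisfies (iii), the index map $K_1(J/I)\to K_0(I)$ is zero. By Theorem \ref{extensions}, $J\in\CC$. This contradicts the maximality of $I$.
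\end{proof}

In particular, a separable type I C*-algebra of stable rank one is approximately subhomogeneous, has decomposition rank at most one, and is an inductive limit of semiprojective C*-algebras.

\subsection{Simple subquotients}
The simple members of $\CC$ are known from the classification of simple C*-algebras. Let us recall how.

\begin{proposition}\label{simple}
A separable simple C*-algebra is in $\CC$ if and only if it has stable rank one and finite nuclear dimension, satisfies the UCT, and has torsion free $K_0$-group.
\end{proposition}
\begin{proof}
A 1-NCCW complex has these four properties, with nuclear dimension at most one, and they pass to inductive limits of such complexes. Conversely, let $A$ have these properties. We may assume that $A$ is stable and non-elementary. Then $A$ is $\mathcal Z$-stable \cite{Winter, Tikuisis} and stably finite, so its Elliott invariant is weakly unperforated and has a nonzero cone of traces. By \cite[Theorem 2.2]{Elliott}, every such invariant with torsion free $K_0$-group is attained by a simple stable algebra $B\in\CC$. We may take $B$ non-elementary, replacing $\K$ by $\mathcal Z\otimes\K$ if necessary. Separable simple non-elementary stable C*-algebras of finite nuclear dimension that satisfy the UCT are classified by the Elliott invariant \cite{GLN, EGLN, TWW, GL}. So $A\cong B$.
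\end{proof}

Let us say that $\Prim(A)$ is \emph{piecewise finite dimensional} if each of its nonempty closed subsets has a nonempty relatively open subset that is Hausdorff and of finite covering dimension. This holds if $A$ has finitely many ideals, or if $\Prim(A)$ is a finite dimensional Hausdorff space. More generally, it holds if $A$ has a composition series, possibly transfinite, whose factors have finite dimensional Hausdorff primitive spectra. No bound on the dimensions is needed.

\begin{theorem}\label{recognition}
Let $A$ be a separable C*-algebra such that $\Prim(A)$ is piecewise finite dimensional. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is an inductive limit of 1-dimensional NCCW complexes,
\item $A$ has stable rank one and its simple subquotients are in $\CC$,
\item $A$ has stable rank one and its simple subquotients have finite nuclear dimension, satisfy the UCT, and have torsion free $K_0$-group.
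\end{enumerate}
\end{theorem}
\begin{proof}
By R1 and Proposition \ref{hereditary}, (i) implies (ii). By R1 and Proposition \ref{simple}, (ii) and (iii) are equivalent. Let us assume (ii). Let $I$ be maximal among the ideals of $A$ in $\CC$, and suppose that $I\neq A$. Then $A/I$ has a nonzero ideal $J/I$ whose primitive spectrum $X$ is Hausdorff and finite dimensional. The space $X$ is also locally compact and second countable. By the Dauns--Hofmann theorem, $J/I$ is a $C_0(X)$-algebra, and its fibres are simple subquotients of $A$. Both $J$ and $J/I$ have stable rank one. So $J/I\in\CC$ by Theorem \ref{fields}, and $J\in\CC$ by Theorem \ref{extensions}. This contradicts the maximality of $I$.
\end{proof}

\section{Classification by the augmented Cuntz semigroup}\label{Cusim}

For $A$ of stable rank one, $\Cusim(A)$ is the ordered semigroup of formal differences $[a]-n[1]$, where $[a]\in\Cu(\tilde A)$ and the image of $a$ in $\K$ has rank $n$. In this case the definitions in \cite{Robert} and \cite{RS} agree (\cite[Section 4.2]{RS}). A Cu-morphism is a morphism of ordered monoids that preserves suprema of increasing sequences and compact containment. We write $s_A$ for a strictly positive element of $A$.

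Following \cite{Robert}, we say that $\Cusim$ \emph{classifies homomorphisms from} $A$ if the following holds for every $\sigma$-unital C*-algebra $B$ of stable rank one: each Cu-morphism $\alpha\colon\Cusim(A)\to\Cusim(B)$ with $\alpha([s_A])\leq[s_B]$ is induced by a homomorphism $A\to B$, which is unique up to approximate unitary equivalence by unitaries in $\tilde B$. We need two results of Robert.
\begin{description}
\item[Fact 1] (\cite[Theorem 1.0.1]{Robert}) If $A$ is stably isomorphic to a sequential inductive limit of 1-NCCW complexes with trivial $K_1$-group, then $\Cusim$ classifies homomorphisms from $A$.
\item[Fact 2] (\cite[Theorem 3.2.2]{Robert}) If $A$ is separable of stable rank one and $\Cusim$ classifies homomorphisms from $\tilde A$, then it classifies homomorphisms from $A$.
\end{description}

\subsection{Building blocks with trivial $K_1$-group}
Our constructions give no control on the $K_1$-groups of the building blocks. We now show that, after unitizing and stabilizing, it is enough to control the $K_1$-group of the limit.

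\begin{lemma}\label{trivialblocks}
Let $A$ be a separable unital C*-algebra with $K_1(A)=0$, and let $C\subseteq A$ be a 1-NCCW complex containing the unit. Then there exist a 1-NCCW complex $E\supseteq C$ with $K_1(E)=0$ and homomorphisms $\Phi_n\colon E\to A\otimes\K$ such that $\Phi_n(c)\to c\otimes e_{11}$ for all $c\in C$.
\end{lemma}
\begin{proof}
Present $C$ as in \eqref{nccw}, with $F_2=\bigoplus_{j=1}^lM_{n_j}$. Let $E$ be the complex determined by $F_1'=F_1\oplus\C^l$, $F_2'=\bigoplus_jM_{n_j+1}$, and
\[
\phi_0'(b,\lambda)=\bigoplus_j\begin{pmatrix}\phi_0(b)_j&0\\0&\lambda_j\end{pmatrix},\qquad
\phi_1'(b,\lambda)=\bigoplus_j\begin{pmatrix}\phi_1(b)_j&0\\0&0\end{pmatrix}.
\]
The map $K_0(\phi_0')-K_0(\phi_1')$ is already surjective on $K_0(\C^l)$, so $K_1(E)=0$. Embed $C$ in $E$ through the upper left corners, and let $p$ be its unit. Then $C=pEp$, and the ideal generated by $p$ is the kernel of the surjection $\chi\colon E\to\C^l$ that records $\lambda$.

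Consider the countably generated Hilbert $A$-module $X=Ep\otimes_CA$, and let $\kappa$ be the left action of $E$ on it. The vector $\xi=p\otimes1$ satisfies $\langle\xi,\xi\rangle=1$, and $\kappa(p)$ is the projection onto $\xi A\cong A$. This projection is compact. So $\kappa$ maps $\ker\chi$ into the compact operators, and it determines a class in $\Ext(\C^l,A)\cong K_1(A)^l=0$.

Let $\sigma$ be a representation of $\C^l$ on $\ell^2(A)$ by diagonal scalar matrices, in which each character and the zero representation occur infinitely often. Set $Y=X\oplus\ell^2(A)$ and $\kappa'=\kappa\oplus\sigma\chi$. By Kasparov's theorem, $\sigma$ is absorbing, and two absorbing extensions with the same class are unitarily equivalent (\cite{Kasparov}, \cite[Section 15.12]{BlackadarK}). Hence there is a unitary $U\colon Y\to\ell^2(A)$ such that $U\kappa'(e)U^*-\sigma\chi(e)$ is compact for all $e\in E$.

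Let $q_n=U^*1_nU$, where $1_n$ is the projection onto the first $n$ coordinates. These projections form an approximate unit for the algebra $\K(Y)$ of compact operators on $Y$. Since $1_n$ commutes with $\sigma(\C^l)$, they asymptotically commute with $\kappa'(E)$. So the maps $e\mapsto q_n\kappa'(e)q_n$ are asymptotically multiplicative. By S1, there are homomorphisms $\Phi_n\colon E\to\K(Y)$ with $\Phi_n(e)-q_n\kappa'(e)q_n\to0$ for all $e$. For $c\in C$ the operator $\kappa'(c)$ is compact, and thus $\Phi_n(c)\to\kappa'(c)$.

By the stabilization theorem, the complement of $\xi A$ in $Y$ is isomorphic to $\ell^2(A)$. This gives an isomorphism $\K(Y)\cong A\otimes\K$ that carries $\kappa'(c)$ to $c\otimes e_{11}$ for all $c\in C$.
\end{proof}

\begin{theorem}\label{K1zero}
If $A\in\CC$ and $K_1(A)=0$, then $\tilde A\otimes\K$ is a sequential inductive limit of 1-NCCW complexes with trivial $K_1$-group.
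\end{theorem}
\begin{proof}
Any finite subset of $\tilde A\otimes\K$ is close to some $M_k(\tilde A)$, and so to a 1-NCCW complex in $M_k(\tilde A)$ containing the unit. By Lemma \ref{trivialblocks}, applied to $M_k(\tilde A)$, the algebra $\tilde A\otimes\K$ is locally approximated by quotients $E/J$ of 1-NCCW complexes $E$ with $K_1(E)=0$. By S3, it suffices to write each such quotient as an inductive limit of the required kind.

The spectrum of $E$ consists of finitely many vertices and finitely many copies of $(0,1)$. Let $Z$ be the closed subset corresponding to $E/J$. Let $Z_n$ be the union of $Z$ with the closures of those dyadic intervals $[i2^{-n},(i+1)2^{-n}]\cap(0,1)$ that meet $Z$. The sets $Z_n$ decrease to $Z$, so $E/J$ is the inductive limit of the corresponding quotients of $E$. These quotients are 1-NCCW complexes. Their $K_1$-groups are quotients of $K_1(E)$ by R2, and hence trivial.
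\end{proof}

\subsection{The classification theorem}

\begin{theorem}\label{classification}
Let $A$ be a separable C*-algebra of stable rank one with $K_1(A)=0$. Suppose that one of the following holds:
\begin{enumerate}[(a)]
\item $A$ is of type I,
\item $\Prim(A)$ is piecewise finite dimensional, and the simple subquotients of $A$ have finite nuclear dimension, satisfy the UCT, and have torsion free $K_0$-group,
\item $A$ is locally approximated by C*-algebras of stable rank one that satisfy (a) or (b), with arbitrary $K_1$-groups.
\end{enumerate}
Then $\Cusim$ classifies homomorphisms from $A$. If $B$ is a second such algebra, then every isomorphism of ordered semigroups $\alpha\colon\Cusim(A)\to\Cusim(B)$ with $\alpha([s_A])=[s_B]$ is induced by an isomorphism from $A$ to $B$.
\end{theorem}
\begin{proof}
By Theorems \ref{typeI} and \ref{recognition} and Proposition \ref{local}, $A\in\CC$. By Theorem \ref{K1zero} and Fact 1, $\Cusim$ classifies homomorphisms from $\tilde A$. By Fact 2, it classifies homomorphisms from $A$.

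For the second assertion, lift $\alpha$ and $\alpha^{-1}$ to homomorphisms $\phi\colon A\to B$ and $\psi\colon B\to A$. By uniqueness, $\psi\phi$ and $\phi\psi$ are approximately unitarily equivalent to the identity maps. Elliott's intertwining argument then gives an isomorphism that is approximately unitarily equivalent to $\phi$, and which therefore induces $\alpha$.
\end{proof}

\begin{corollary}
Let $A$ and $B$ be unital separable C*-algebras of type I all of whose quotients, including $A$ and $B$ themselves, have trivial $K_1$-group. Then $A\cong B$ if and only if there is an isomorphism of ordered semigroups $\Cu(A)\to\Cu(B)$ taking $[1_A]$ to $[1_B]$.
\end{corollary}
\begin{proof}
Both algebras have stable rank one, by Theorem \ref{typeI}. For unital algebras, an isomorphism of the Cuntz semigroups extends to one of the augmented Cuntz semigroups (\cite[Proposition 4.1]{RS}). So Theorem \ref{classification} applies.
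\end{proof}

The hypothesis $K_1(A)=0$ cannot be dropped from Theorem \ref{classification}. Indeed, for a simple separable pure C*-algebra with traces, $\Cusim$ is determined by $K_0$, the cone of quasitraces, and their pairing (\cite[Theorem 6.11]{RS}), so it does not detect $K_1$.

\subsection{Examples}

\begin{example}
Let $\CC_0$ be the class of algebras in $\CC$ with trivial $K_1$-group. It contains the algebras classified in \cite{Robert}. If $I,Q\in\CC_0$, then every extension of $Q$ by $I$ has zero index map and trivial $K_1$-group. So $\CC_0$, like the class of AF algebras, is closed under arbitrary extensions. For instance, $\Cusim$ classifies homomorphisms from any separable C*-algebra having a composition series whose factors are stably isomorphic to AF algebras, AI algebras, $\mathcal Z$, or $\mathcal W$.
\end{example}

\begin{example}
Let $I$ be a stabilized irrational rotation algebra, which is in $\CC$ by \cite{EE}. Let $Q$ be a simple AF algebra with $K_0(Q)\cong\Z^2$. By the UCT, there are essential extensions $E$ of $Q$ by $I$ whose exponential map $K_0(Q)\to K_1(I)$ is an isomorphism. Such an algebra has exactly one nontrivial ideal. No nonzero projection of $Q$ lifts to it, so it does not have real rank zero and the theorem of Lin and R\o rdam does not apply. Nevertheless, $E$ has stable rank one and $K_1(E)=0$. Thus $E$ is an inductive limit of 1-dimensional NCCW complexes, and it is covered by Theorem \ref{classification}.
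\end{example}

\begin{thebibliography}{ENST20}

\bibitem[Bla98]{BlackadarK} B. Blackadar, \emph{K-theory for operator algebras}, 2nd ed., Cambridge University Press, 1998.

\bibitem[Bla16]{BlackadarLifting} B. Blackadar, \emph{The homotopy lifting theorem for semiprojective C*-algebras}, Math. Scand. 118 (2016).

\bibitem[Bro77]{BrownStable} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of C*-algebras}, Pacific J. Math. 71 (1977).

\bibitem[Bro82]{BrownAF} L. G. Brown, \emph{Extensions of AF algebras: the projection lifting problem}, Proc. Sympos. Pure Math. 38, Part 1, Amer. Math. Soc., 1982.

\bibitem[Bro84]{BrownUCT} L. G. Brown, \emph{The universal coefficient theorem for Ext and quasidiagonality}, Operator algebras and group representations, Vol. I, Pitman, 1984.

\bibitem[BP95]{BP} L. G. Brown and G. K. Pedersen, \emph{On the geometry of the unit ball of a C*-algebra}, J. Reine Angew. Math. 469 (1995).

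\bibitem[CH90]{CH} A. Connes and N. Higson, \emph{D\'eformations, morphismes asymptotiques et K-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. 311 (1990).

\bibitem[Dad09]{Dadarlat} M. Dadarlat, \emph{Continuous fields of C*-algebras over finite dimensional spaces}, Adv. Math. 222 (2009).

\bibitem[DE07]{DE} M. Dadarlat and G. A. Elliott, \emph{One-parameter continuous fields of Kirchberg algebras}, Comm. Math. Phys. 274 (2007).

\bibitem[DL94]{DL} M. Dadarlat and T. A. Loring, \emph{Extensions of certain real rank zero C*-algebras}, Ann. Inst. Fourier 44 (1994).

\bibitem[DW08]{DW} M. Dadarlat and W. Winter, \emph{Trivialization of $C(X)$-algebras with strongly self-absorbing fibres}, Bull. Soc. Math. France 136 (2008).

\bibitem[ELP98]{ELP} S. Eilers, T. A. Loring, and G. K. Pedersen, \emph{Stability of anticommutation relations: an application of noncommutative CW complexes}, J. Reine Angew. Math. 499 (1998).

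\bibitem[ELP99]{ELP2} S. Eilers, T. A. Loring, and G. K. Pedersen, \emph{Morphisms of extensions of C*-algebras: pushing forward the Busby invariant}, Adv. Math. 147 (1999).

\bibitem[Ell96]{Elliott} G. A. Elliott, \emph{An invariant for simple C*-algebras}, Canadian Mathematical Society 1945--1995, Vol. 3, Canadian Math. Soc., 1996.

\bibitem[EE93]{EE} G. A. Elliott and D. E. Evans, \emph{The structure of the irrational rotation C*-algebra}, Ann. of Math. 138 (1993).

\bibitem[EGLN25]{EGLN} G. A. Elliott, G. Gong, H. Lin, and Z. Niu, \emph{On the classification of simple amenable C*-algebras with finite decomposition rank, II}, J. Noncommut. Geom. 19 (2025).

\bibitem[ENST20]{ENST} G. A. Elliott, Z. Niu, L. Santiago, and A. Tikuisis, \emph{Decomposition rank of approximately subhomogeneous C*-algebras}, Forum Math. 32 (2020); arXiv:1505.06100.

\bibitem[FR96]{FR} P. Friis and M. R\o rdam, \emph{Almost commuting self-adjoint matrices: a short proof of Huaxin Lin's theorem}, J. Reine Angew. Math. 479 (1996).

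\bibitem[GL22]{GL} G. Gong and H. Lin, \emph{On classification of nonunital amenable simple C*-algebras, IV: Stably projectionless C*-algebras}, Ann. K-Theory 7 (2022).

\bibitem[GLN20]{GLN} G. Gong, H. Lin, and Z. Niu, \emph{A classification of finite simple amenable $\mathcal Z$-stable C*-algebras, I and II}, C. R. Math. Acad. Sci. Soc. R. Can. 42 (2020).

\bibitem[Kas80]{Kasparov} G. G. Kasparov, \emph{Hilbert C*-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

\bibitem[LR95]{LR} H. Lin and M. R\o rdam, \emph{Extensions of inductive limits of circle algebras}, J. London Math. Soc. 51 (1995).

\bibitem[LZ26]{LZ} Z. Liu and T. Zhang, \emph{Approximate subhomogeneity in extensions of C*-algebras of real rank zero}, arXiv:2611.41783.

\bibitem[Lor97]{Loring} T. A. Loring, \emph{Lifting solutions to perturbing problems in C*-algebras}, Fields Institute Monographs 8, Amer. Math. Soc., 1997.

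\bibitem[Nis87]{Nistor} V. Nistor, \emph{Stable rank for a certain class of type I C*-algebras}, J. Operator Theory 17 (1987).

\bibitem[Ope26]{OpenAI} OpenAI, \emph{The trace cone classifies Razak--Jacelon stabilizations}, preprint, 2026, \url{github.com/openai/math}.

\bibitem[Ped79]{Pedersen} G. K. Pedersen, \emph{C*-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[Rie83]{Rieffel} M. A. Rieffel, \emph{Dimension and stable rank in the K-theory of C*-algebras}, Proc. London Math. Soc. 46 (1983).

\bibitem[Rob12]{Robert} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. 231 (2012); arXiv:1007.1964.

\bibitem[RS21]{RS} L. Robert and L. Santiago, \emph{A revised augmented Cuntz semigroup}, Math. Scand. 127 (2021).

\bibitem[San12]{Santiago} L. Santiago, \emph{Reduction of the dimension of nuclear C*-algebras}, preprint, 2012.

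\bibitem[STW25]{STW} C. Schafhauser, A. Tikuisis, and S. White, \emph{Nuclear C*-algebras: 99 problems}, arXiv:2506.10902.

\bibitem[Thi19]{Thiel} H. Thiel, \emph{Inductive limits of projective C*-algebras}, J. Noncommut. Geom. 13 (2019).

\bibitem[Tik14]{Tikuisis} A. Tikuisis, \emph{Nuclear dimension, $\mathcal Z$-stability, and algebraic simplicity for stably projectionless C*-algebras}, Math. Ann. 358 (2014).

\bibitem[TWW17]{TWW} A. Tikuisis, S. White, and W. Winter, \emph{Quasidiagonality of nuclear C*-algebras}, Ann. of Math. 185 (2017).

\bibitem[Win12]{Winter} W. Winter, \emph{Nuclear dimension and $\mathcal Z$-stability of pure C*-algebras}, Invent. Math. 187 (2012).

\end{thebibliography}

\end{document}
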